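\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Super-exponentially slow relaxation of fermions with dynamical gauge coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long fermions on an open chain, hopping by Raman scattering
into a lossy cavity, take to reach a steady state. For $L$ sites at filling
$\nu$, the relaxation time and the inverse Liouvillian gap both equal
$\exp[I(\nu)L^{2}+O(L)]$, which far exceeds the dimension of the Hilbert space.
We prove this for the full atom-cavity master equation, at any coupling,
detuning and loss rate. The exponent solves an explicit variational problem,
and $I(1/2)=\sqrt{2}\ln(1+\sqrt{2})-\frac{7}{4}\ln 2$. We also find simple
product states that are macroscopically displaced from every steady state and
yet, with probability at least $1/2-o(1)$, emit no photon for a time
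exponential in $L^{2}$.
\end{abstract}

\maketitle

Engineered dissipation can steer a many-body system into correlated dark
states~\cite{Diehl,Verstraete}. Whether such states are reached in practice
depends on how the relaxation time grows with system size. This growth is often
a power law~\cite{Znidaric}, and it need not follow the inverse of the
Liouvillian gap~\cite{Mori,Haga}. Cold atoms in optical
cavities~\cite{Mivehvar} are a natural setting for the question, because photon
loss acts on all of the atoms through a single channel.

A basic model of this kind was introduced by Zheng and Cooper~\cite{ZC}, in
which the cavity field acts as a dynamical vector potential for lattice
fermions. Using mean field theory and a kinetic equation, they found that
superradiance on an open chain is transient and that cavity fluctuations control
the later motion. They also built a family of steady states from bosonic
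excitations of a domain wall. Li \textit{et al.}~\cite{Li} estimated the number
of steady states, and found numerically for two or three atoms that open
boundaries slow the relaxation. The exact number follows from an
$\mathfrak{sl}_2$ structure of the hopping
operator~\cite{Proctor,Prosen,Kitahama}. Recently Halati, Jin and
Moessner~\cite{HJM} used this structure to construct the decoherence-free
subspace of the cavity model, and simulated the approach to it. To our
knowledge, the size dependence of the relaxation time at finite filling has
remained undetermined.

In this letter, we obtain that dependence without mean field theory or
adiabatic elimination. The relaxation time and the inverse gap grow as the
exponential of the \textit{square} of the chain length, with an exponent that
we compute exactly. Gaps this small are known in the area-weighted Motzkin
Hamiltonian~\cite{LM}. Here they arise from uniform hopping and ordinary photon
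loss. We trace the effect to states that mimic dark states at a centre-of-mass
position where no dark state exists, and show that a four-domain Fock state is
trapped in one of them with finite probability. The longer proofs are in the
Supplemental material, Secs.~A--E.

\textit{Model.}-- We consider $N$ spinless fermions on $L$ sites with open
boundaries, governed by~\cite{ZC}
\begin{gather}
\hat H=\Delta\hat a^{\dag}\hat a-\lambda(\hat a^{\dag}\hat K+\hat a\hat K^{\dag}),
\quad \hat K=\sum_{j=1}^{L-1}\hat c_{j+1}^{\dag}\hat c_{j},\\
\partial_t\rho=-i[\hat H,\rho]+\kappa\left(2\hat a\rho\hat a^{\dag}
-\{\hat a^{\dag}\hat a,\rho\}\right).\label{master}
\end{gather}
Each photon scattered into the cavity mode $\hat a$ moves an atom one site to
the right. We fix $\lambda>0$, $\kappa>0$, real $\Delta$ and $0<\nu<1$, and
take $L\to\infty$ with $N=\nu L+O(1)$. Constants, denoted by $C$, may depend on
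the fixed parameters but not on $L$.

The cavity is initially empty. The relaxation time $t_{\rm rel}$ is the first
time at which $\rho(t)$ is within trace distance $1/2$ of its limit for every
initial atomic state. The gap $g$ is the smallest nonzero decay rate in the
spectrum of Eq.~(\ref{master}).

\textit{Steady states.}-- We first recall the known
algebra~\cite{Proctor,Kitahama,HJM}. With $w_j=j(L-j)$, the operators
\begin{equation}
\hat J_+=\sum_j\sqrt{w_j}\,\hat c_{j+1}^{\dag}\hat c_j,\quad
\hat J_z=\sum_j\left(j-\tfrac{L+1}{2}\right)\hat n_j,
\end{equation}
and $\hat J_-=\hat J_+^{\dag}$ obey the angular momentum algebra, each atom
acting as a spin $(L-1)/2$. The eigenvalue $m$ of $\hat J_z$ measures the
displacement of the cloud from the middle of the chain. For $\sigma>0$, let
$\hat D=\prod_j d_j^{\hat n_j}$, with $d_{j+1}/d_j=\sqrt{w_j}/\sigma$ and
$d_jd_{L+1-j}=1$. Then
\begin{equation}
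\hat D^{-1}\hat J_+\hat D=\sigma\hat K,\qquad
\hat D^{-1}\hat J_-\hat D=\hat F/\sigma,\label{sim}
\end{equation}
where $\hat F=\sum_jw_j\hat c_j^{\dag}\hat c_{j+1}$. We take $\sigma=L$ except
in Secs.~C and E.

The steady states are exactly the density matrices on the dark space
$\mathcal D=|0\rangle\otimes\ker\hat K$ (Sec.~A). Since
$\hat J_-\hat J_+=\hat J_+\hat J_--2\hat J_z$, every vector $u$ with $m<0$ obeys
\begin{equation}
\|\hat J_+u\|\geq\|u\|.\label{inj}
\end{equation}
Hence there are no dark states with $m<0$. A cloud that starts in this region
must eventually emit at least $|m|$ photons.

\textit{Relaxation time.}-- Our main result is
\begin{equation}
t_{\rm rel}=e^{I(\nu)L^2+O(L)},\qquad g=e^{-I(\nu)L^2+O(L)}.\label{main}
\end{equation}
The exponent is strictly positive, and is given by
\begin{gather}
I(\nu)=2\max_{n}\int_0^1 n(x)f(x)\,dx,\label{var}\\
f(x)=x\ln x-(1-x)\ln(1-x)+1-2x.\notag
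\end{gather}
The maximum is over densities $0\le n(x)\le1$ with $\int n\,dx=\nu$ and
$\int(x-\frac12)n\,dx=0$. It does not depend on $\lambda$, $\kappa$ or
$\Delta$. The optimal profile consists of four domains, alternately full and
empty. At half filling its walls lie at $x=\sin^2\frac{\pi}{8}$, $\frac12$ and
$\cos^2\frac{\pi}{8}$, and
\begin{equation}
I(1/2)=\sqrt2\ln(1+\sqrt2)-\tfrac74\ln2\approx0.0334.\label{half}
\end{equation}

The proof has three steps. The first reduces the dynamics to the smallest
nonzero singular value $s$ of $\hat K$. In Sec.~A we show that
\begin{equation}
\frac{s^2}{CL^4}\le g\le CL^22^Ls^2,\qquad
\frac{1}{Cs^2}\le t_{\rm rel}\le\frac{CL^4}{s^2}.\label{red}
\end{equation}
It therefore remains to prove $s^2=e^{-IL^2+O(L)}$.

The second step is a lower bound on $s$. On the Fock state $|S\rangle$ with
occupied sites $S$, write $\hat D|S\rangle=e^{\Phi(S)/2}|S\rangle$. Here $\Phi$
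is the nonlinear potential noted in Ref.~\cite{HJM}. In Sec.~B we show that, for
a constant $\beta$ and all $S$,
\begin{equation}
|\Phi(S)-\beta m|\le\tfrac12IL^2+O(L).\label{Phi}
\end{equation}
For a vector $\psi$ with $m<0$, Eqs.~(\ref{sim}) and (\ref{inj}) give
\begin{equation}
\|\hat K\psi\|\ge L^{-1}e^{(\min_m\Phi-\max_{m+1}\Phi)/2}\|\psi\|.
\end{equation}
Reflection of the chain exchanges $\hat K$ and $\hat K^\dag$, so the blocks
$m\to m+1$ and $-m-1\to-m$ of $\hat K$ have the same nonzero singular values.
Thus the sectors $m<0$ suffice, and $s^2\ge e^{-IL^2-O(L)}$.

The third step shows that this bound is attained. We average a Fock state over
the rotations $\hat R(\theta)=e^{\theta(\hat J_+-\hat J_-)}$,
\begin{equation}
u(\Theta)=\int_0^\Theta\!2\sin\theta\cos^{2m+1}\!\theta\;
\hat P_m\hat R(\theta)|S\rangle\,d\theta,\label{trial}
\end{equation}
where $|S\rangle$ has $\hat J_z=m$ and $\hat P_m$ projects onto that sector. For
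$m\ge0$ and $\Theta=\pi/2$, this is the usual angular momentum
projection~\cite{PY} onto total spin $m$, and $\hat D^{-1}u$ is dark. We use it
for $m<0$. It then fails to be dark only by a boundary term (Sec.~C),
\begin{equation}
\hat J_+u(\Theta)=\sin\Theta\cos^{2m+1}\!\Theta\;
\hat P_{m+1}\hat R(\Theta)|S\rangle.\label{bdry}
\end{equation}
Now $\hat R(\pi/2)$ maps $|S\rangle$ to its mirror image $\pm|\bar S\rangle$,
and $\Phi(\bar S)=-\Phi(S)$. We choose $S$ close to the minimum of $\Phi$, with
$m=-\frac12$ or $-1$. The factor $\hat D^{-1}$ then amplifies $u$ near $S$ as
much as possible, and suppresses the boundary term near $\bar S$ by the same
amount. The remaining task is to exclude cancellation in Eq.~(\ref{trial}). In
Sec.~D we prove that $\langle S|u(\pi/2)\rangle$ is of order $L^{-2}$. This
gives $s^2\le e^{-IL^2+O(L)}$, and hence Eq.~(\ref{main}).

\textit{Metastable states.}-- Equation~(\ref{main}) describes the slowest
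initial state, but simple product states also relax on a scale exponential in
$L^2$. Pack all the atoms against the left end, and then move the leftmost $p$
of them to the right end:
\begin{equation}
|S_p\rangle=|\,0^{p}\,1^{N-p}\,0^{L-N-p}\,1^{p}\,\rangle.\label{Sp}
\end{equation}
Let $p=xL+O(1)$, with $0<x<\frac12$ and $2x(1-x)<\nu(1-\nu)$. Then
$m=w_p-\frac12w_N$ is negative and of order $L^2$, so the system has to emit of
order $L^2$ photons before it can reach a steady state. Nevertheless, the
probability $W(t)$ that it has emitted none satisfies (Sec.~E)
\begin{equation}
W(t)\ge\tfrac12-o(1)\qquad\text{for all }t\le e^{p^2/11}.\label{trap}
\end{equation}
This holds however small the fraction $x$ is.

The mechanism can be seen by attaching the boson of Ref.~\cite{ZC} to each of
the three walls. Hopping to the right excites the middle wall and de-excites the
outer two, so that $\hat K\simeq\hat b_2^\dag+\sqrt2\,\hat b_+$ with
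$\hat b_+=(\hat b_1+\hat b_3)/\sqrt2$. This operator annihilates the squeezed
state
\begin{equation}
\frac{1}{\sqrt2}\sum_{n\ge0}\left(-\frac{1}{\sqrt2}\right)^{n}|n,n\rangle,
\label{sq}
\end{equation}
whose squared overlap with $|S_p\rangle=|0,0\rangle$ is $\frac12$. A similar
stabilization of mean field dark states was found for multilevel atoms in
Ref.~\cite{POTR}. In our case Eq.~(\ref{inj}) forbids an exact dark state
nearby, and the boson picture alone cannot establish a lifetime as long as
Eq.~(\ref{trap}), since it breaks down at $O(L)$ excitations. The proof uses the
exact relation (\ref{bdry}) instead.

\textit{Final remarks.}-- The slow relaxation is tied to uniform hopping. If the
Raman couplings are shaped so that $\hat K$ becomes $2\hat J_+/L$, the number of
steady states is unchanged, but $s\ge2/L$ by Eq.~(\ref{inj}).
Equation~(\ref{mean}) below still holds, and gives $t_{\rm rel}=O(L^4)$. All of
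our results also apply to hard core bosons, since the Jordan-Wigner
transformation preserves $\hat K$ on an open chain. We have not determined the
$O(L)$ term in Eq.~(\ref{main}), which may dominate in short chains. In a long
chain, weak processes omitted from Eq.~(\ref{master}) would act well before
$t_{\rm rel}$. The effect to look for is therefore the absence of light from the
state (\ref{Sp}), in a finite fraction of experimental runs.

\begin{widetext}

\section{Supplemental material}

\subsection{A. Gap and relaxation time in terms of the singular value $s$}

The charge $\hat Q=\hat a^\dag\hat a-\hat J_z$ commutes with $\hat H$ and is
lowered by photon loss. The space $Q\le N(L-N)/2$ is therefore invariant, and it
contains all states with an empty cavity. We work in this space. It has
$\hat a^\dag\hat a\le N(L-N)$ and dimension at most $L^22^L$, and on it
$\hat H_{\rm nh}=\hat H-i\kappa\hat a^\dag\hat a$ has norm $O(L^2)$. States of
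higher $Q$ contain a photon and decay at a rate of at least $\kappa$.

Because jumps lower $Q$, the Liouvillian is block triangular~\cite{Torres}. Its
eigenvalues are $-i(E-E'^{*})$, where $E$ and $E'$ run over the eigenvalues of
$\hat H_{\rm nh}$. Let $\chi=\sum_n|n\rangle\chi_n$ be a normalized eigenvector,
and put $\eta^2=\sum_{n\ge1}\|\chi_n\|^2$. Its decay rate is
$\Gamma=-{\rm Im}E=\kappa\langle\hat a^\dag\hat a\rangle\ge\kappa\eta^2$, and
\begin{equation}
E\chi_0=-\lambda\hat K^\dag\chi_1,\qquad
\lambda\hat K\chi_0=(\Delta-i\kappa-E)\chi_1-\sqrt2\lambda\hat K^\dag\chi_2.
\end{equation}
If $E=0$, then $\eta=0$ and $\chi\in\mathcal D$. If $E\ne0$, the first equation
gives $\chi_0\perp\ker\hat K$, and the second gives $s\|\chi_0\|\le CL^2\eta$.
Since $\|\chi_0\|^2+\eta^2=1$ and $s\le L$, it follows that
$\Gamma\ge s^2/CL^4$.

Both $\hat H_{\rm nh}$ and its adjoint annihilate $\mathcal D$, so
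$\hat H_{\rm nh}$ preserves $\mathcal D^\perp$ and has an inverse $\hat T$
there. The zero eigenvalue of the Liouvillian thus has multiplicity
$(\dim\mathcal D)^2$, which is exhausted by the operators on $\mathcal D$. All
other modes decay, and $g=\min_{E\neq0}\Gamma\ge s^2/CL^4$.

For the upper bound on $g$, we use
$\hat T-\hat T^\dag=2i\kappa\,\hat T^\dag\hat a^\dag\hat a\,\hat T$. Let
$v\perp\ker\hat K$ be a unit vector with $\|\hat Kv\|=s$, and put
$\chi=\hat T|0\rangle v$. Then $-\lambda\hat K^\dag\chi_1=v$, and taking the
inner product with $v$ gives $\|\chi_1\|\ge1/\lambda s$. Hence
\begin{equation}
\frac{L^22^L}{g}\ge\sum_{E\ne0}\frac{\Gamma}{|E|^2}={\rm Im}\,{\rm Tr}\,\hat T
=\kappa\,{\rm Tr}\,(\hat T^\dag\hat a^\dag\hat a\,\hat T)
\ge\kappa\|\chi_1\|^2\ge\frac{\kappa}{\lambda^2s^2}.
\end{equation}

Next we bound $t_{\rm rel}$ from above. Let $\hat\Pi$ project onto $\mathcal D$,
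and let $\delta(t)=1-\langle\hat\Pi\rangle$. This function is non-increasing,
because $\partial_t\langle\hat\Pi\rangle
=2\kappa\langle\hat a^\dag\hat\Pi\hat a\rangle\ge0$. The master equation gives
exactly
\begin{gather}
\partial_t\langle\hat J_z\rangle
=\partial_t\langle\hat a^\dag\hat a\rangle+2\kappa\langle\hat a^\dag\hat a\rangle
=-2\lambda\,{\rm Im}\langle\hat a^\dag\hat K\rangle,\\
\partial_t\langle\hat a^\dag\hat K\rangle
=(i\Delta-\kappa)\langle\hat a^\dag\hat K\rangle
-i\lambda\left\langle\hat K^\dag\hat K+\hat a^\dag\hat a\,[\hat K^\dag,\hat K]\right\rangle .
\end{gather}
The cavity is empty at $t=0$ and at $t=\infty$. Let $X\le N(L-N)$ be the total
change of $\langle\hat J_z\rangle$. Integrating over time, we obtain
\begin{equation}
\int_0^\infty\langle\hat a^\dag\hat a\rangle\,dt=\frac{X}{2\kappa},\qquad
\int_0^\infty\left\langle\hat K^\dag\hat K+\hat a^\dag\hat a\,[\hat K^\dag,\hat K]\right\rangle dt
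=\frac{\Delta^2+\kappa^2}{2\kappa\lambda^2}X .
\end{equation}
The commutator $[\hat K^\dag,\hat K]=\hat n_1-\hat n_L$ has norm at most one, and
$1-\hat\Pi\le\hat a^\dag\hat a+\hat K^\dag\hat K/s^2$. Therefore
\begin{equation}
\int_0^\infty\delta(t)\,dt\le\frac{N(L-N)}{2\kappa}
\left(1+\frac{\Delta^2+\kappa^2+\lambda^2}{\lambda^2s^2}\right).\label{mean}
\end{equation}
The gentle measurement lemma~\cite{Wilde} states that
$\|\rho-\hat\Pi\rho\hat\Pi\|_1\le2\sqrt\delta$. As $\hat\Pi\rho\hat\Pi$ is
stationary and the evolution contracts the trace norm, $\rho(t)$ is within trace
distance $2\sqrt{\delta(t)}$ of its limit. Monotonicity of $\delta$ then bounds
$t_{\rm rel}$ by $16$ times the right hand side of Eq.~(\ref{mean}).

Finally, let $v$ be any atomic unit vector, and put $r=\|\hat Kv\|$. The vector
$\zeta(t)=(e^{i\hat H_{\rm nh}^\dag t}-1)|0\rangle v$ vanishes at $t=0$ and
satisfies
\begin{equation}
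\partial_t\|\zeta\|^2\le-2\kappa\|\zeta_1\|^2+2\lambda r\|\zeta_1\|
\le\lambda^2r^2/2\kappa .
\end{equation}
For an initial atomic state $v'$, the probability of no emission,
$W(t)=\|e^{-i\hat H_{\rm nh}t}|0\rangle v'\|^2$, therefore obeys
\begin{equation}
\sqrt{W(t)}\ge|\langle v|v'\rangle|-\lambda r\sqrt{t/2\kappa}.\label{surv}
\end{equation}
If $v'\perp\ker\hat K$, the branch with no emission stays in $\mathcal D^\perp$,
so the trace distance from every steady state is at least $W(t)$. Taking $v'=v$
to be the singular vector with $r=s$ gives
$t_{\rm rel}\ge\kappa/8\lambda^2s^2$. This completes the proof of
Eq.~(\ref{red}).

\subsection{B. The variational problem}

For $\sigma=L$ we have $2\ln(d_{j+1}/d_j)=\ln(w_j/L^2)$, while
$f'(x)=\ln[x(1-x)]$. The midpoint rule has a summable error
$O(j^{-2}+(L-j)^{-2})$ on bond $j$. Both $\ln d_j$ and $f$ are odd under
reflection, so $2\ln d_j=Lf\big((j-\frac12)/L\big)+O(1)$ uniformly in $j$. Let
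$n_S(x)$ be the occupation of site $j$ for $(j-1)/L<x\le j/L$. Since $f$ has
bounded variation,
\begin{equation}
\Phi(S)=L^2\int_0^1 n_Sf\,dx+O(L),\qquad
m=L^2\int_0^1(x-\tfrac12)\,n_S\,dx.\label{cont}
\end{equation}

Put $\varphi=f-\beta(x-\frac12)-\gamma$, and let $\varphi_\pm\ge0$ be its
positive and negative parts. Choose $\beta$ and $\gamma$ to minimize
\begin{equation}
\int_0^1\varphi_+\,dx+\gamma\nu
=\int_0^1\left[(1-\nu)\varphi_++\nu\varphi_-\right]dx ,\label{dual}
\end{equation}
where we used $\int f\,dx=0$. The right hand side grows without bound with
$|\beta|+|\gamma|$, so a minimum exists. It is positive because $f$ is not
affine. Since $\varphi''=1/x-1/(1-x)$ vanishes only once, $\varphi$ has at most
three zeros, and (\ref{dual}) is differentiable. Stationarity says that the
indicator function $n_*$ of $\{\varphi>0\}$ obeys both constraints of
Eq.~(\ref{var}). For every $0\le n\le1$,
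\begin{equation}
\int nf\,dx\le\int\varphi_+\,dx+\beta\int(x-\tfrac12)\,n\,dx+\gamma\int n\,dx ,
\label{cert}
\end{equation}
with equality for $n_*$. Hence $n_*$ is optimal, and the minimum of
(\ref{dual}) equals $I/2>0$. Applying Eqs.~(\ref{cont}) and (\ref{cert}) to $S$
and to $\bar S$ proves Eq.~(\ref{Phi}).

A profile with one wall cannot be centred. A centred profile with two walls is
mirror symmetric, which would give $I=0$. So $n_*$ has exactly three walls, all
inside $(0,1)$.

For $\nu=\frac12$, let $a=\sin^2\frac\pi8$, so that $a(1-a)=\frac18$. Take
$\gamma=0$ and choose $\beta$ so that $\varphi(a)=0$. Then $\varphi$ is odd
about $\frac12$, convex on $(0,\frac12)$, and positive exactly on
$(0,a)\cup(\frac12,1-a)$. This set obeys both constraints, so it is optimal by
Eq.~(\ref{cert}). Integration gives
$I/2=a^2\ln a+(1-a)^2\ln(1-a)+\frac14\ln2$. With $(1-a)/a=(1+\sqrt2)^2$, this is
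Eq.~(\ref{half}).

\subsection{C. Rotations of a domain wall state}

We first derive Eq.~(\ref{bdry}). Put
$v_k(\theta)=\hat P_{m+k}\hat R(\theta)|S\rangle$. The vector
$\hat R(\theta)|S\rangle$ has eigenvalue $m$ under
$\hat R\hat J_z\hat R^{-1}=\cos2\theta\,\hat J_z-\frac12\sin2\theta\,(\hat J_++\hat J_-)$.
Projecting this relation, and the equation for $\partial_\theta\hat R$, onto the
sector $m+1$ gives
\begin{equation}
\hat J_+v_0+\hat J_-v_2=\left[\cot\theta-(2m+1)\tan\theta\right]v_1,\qquad
\hat J_+v_0-\hat J_-v_2=\partial_\theta v_1.\label{ode}
\end{equation}
Adding these, we find $2\sin\theta\cos^{2m+1}\!\theta\,\hat J_+v_0
=\partial_\theta(\sin\theta\cos^{2m+1}\!\theta\;v_1)$, which integrates to
Eq.~(\ref{bdry}).

We also need the limit of small rotations. Define
$\hat U(\theta)=\hat D^{-1}\hat R(\theta)\hat D=e^{\theta\hat G}$, with
$\hat G=\sigma\hat K-\hat F/\sigma$. Suppose that $\sigma/L\to\tilde\sigma>0$,
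that $S$ has a fixed number of walls on bonds $j_i$ with
$j_i/L\to x_i\in(0,1)$, and that all domain lengths diverge. Put
$\omega_i=x_i(1-x_i)$. We claim that, for fixed $\tau$,
\begin{equation}
\hat U(\tau/L)|S\rangle\longrightarrow
e^{-\tau^2\sum_i\omega_i/2}
\exp\Big(\tau\tilde\sigma\sum_{i:\,1|0}\hat b_i^\dag
-\frac{\tau}{\tilde\sigma}\sum_{i:\,0|1}\omega_i\hat b_i^\dag\Big)|{\rm vac}\rangle,
\label{limit}
\end{equation}
where the sums run over the two types of wall. Convergence means that the
components in each sector have the stated limiting norms and inner products.

For fixed $n$ and large $L$, the configurations within $n$ hops of $S$ are
labelled by one Young diagram at each wall. The operators $\hat b_i^\dag$ and
$\hat b_i$ that add and remove a cell satisfy
$[\hat b_i,\hat b_k^\dag]=\delta_{ik}$~\cite{Stanley}. On these configurations,
\begin{equation}
\hat G/L\longrightarrow
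\sum_{i:\,1|0}\left(\tilde\sigma\hat b_i^\dag-\omega_i\hat b_i/\tilde\sigma\right)
+\sum_{i:\,0|1}\left(\tilde\sigma\hat b_i-\omega_i\hat b_i^\dag/\tilde\sigma\right).
\end{equation}
Normal ordering then gives Eq.~(\ref{limit}) at each order in $\tau$.

It remains to bound the Taylor series uniformly in $L$. For a configuration
within $n$ hops of $S$, let $h_j$ be the change in the number of atoms to the
left of bond $j$. Then $\sum_j|h_j|\le n$, $|h_{j+1}-h_j|\le1$ and $h_0=h_L=0$,
so $|h_j|\le\sqrt n$. Within a domain of $S$, $h_j$ is monotone and changes at
every altered site. Each domain thus has at most $2\sqrt n$ altered sites, and
the configuration has at most $C\sqrt{n+1}$ walls. Every hop takes place at a
wall and has amplitude $O(L)$. Bounding row and column sums gives
$\|\hat G^n|S\rangle\|\le(CL)^n\sqrt{n!}$. The series therefore converges
uniformly, which proves Eq.~(\ref{limit}).

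\subsection{D. A state that attains the bound on $s$}

Round the profile $n_*(1-x)$ to a Fock state of $N$ atoms, moving each wall by
$O(1)$ sites. By Eq.~(\ref{cont}), it has $\Phi=-\frac12IL^2+O(L)$ and $m=O(L)$.
We now shift $m$ to $-\frac12$ or $-1$, whichever is allowed by parity. Let
$k=\lfloor\sqrt L\rfloor$. Replace $0^q1^k$ by $1^k0^q$ at a $0|1$ wall, and
$1^{k+1}0^{q'}$ by $0^{q'}1^{k+1}$ at a $1|0$ wall. This changes $m$ by
$(k+1)q'-kq$. Any integer of size $O(L)$ has this form with $q$ and $q'$ between
$\sqrt L$ and $C\sqrt L$. The change takes $O(L)$ hops, each of which alters
$\Phi$ by $O(1)$. The resulting state $S$ has
\begin{equation}
\Phi(S)=-\tfrac12IL^2+O(L),\qquad m\in\{-\tfrac12,-1\}.
\end{equation}
It has seven walls and diverging domain lengths. One of its walls still
separates two domains with lengths of order $L$.

Let $u=u(\pi/2)$ and $\psi=\hat D^{-1}u$. For $m=-\frac12$, Eq.~(\ref{bdry})
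gives $\hat J_+u=\pm|\bar S\rangle$. For $m=-1$, both $v_0$ and $v_1$ vanish at
$\theta=\pi/2$. The integral (\ref{trial}) then converges, and
Eqs.~(\ref{bdry}) and (\ref{ode}) give $\hat J_+u=\pm\hat J_-|\bar S\rangle$.
Using Eq.~(\ref{sim}) and $\|\hat F\|\le L^3$, we have in both cases
\begin{equation}
\|\hat K\psi\|\le Le^{\Phi(S)/2},\qquad
\|\psi\|\ge e^{-\Phi(S)/2}|\langle S|u\rangle| .\label{ratio}
\end{equation}
The overlap is $\langle S|u\rangle
=\int_0^{\pi/2}2\sin\theta\cos^{2m+1}\!\theta\,\mathcal A(\theta)\,d\theta$,
where $\mathcal A(\theta)=\langle S|\hat R(\theta)|S\rangle
=\langle S|\hat U(\theta)|S\rangle$. By Eq.~(\ref{limit}),
$\mathcal A(\tau/L)\to e^{-\Omega\tau^2/2}$, with $\Omega=\sum_i\omega_i>0$. To
pass to the limit in the integral, we prove that
\begin{equation}
|\mathcal A(\theta)|\le e^{-\theta L/C}\qquad\text{for }1/L\le\theta\le\pi/2.
\label{decay}
\end{equation}

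Let $\Lambda$ be the $L\times L$ projector onto the sites in $S$, and let
$\mathsf R$ be the single-particle rotation. Then $|\mathcal A|^2$ is the
determinant of $\Lambda\mathsf R^\dag\Lambda\mathsf R\Lambda$ on the range of
$\Lambda$. Applying $z\le e^{z-1}$ to each eigenvalue gives
$|\mathcal A|^2\le e^{-\mathcal N}$, with
$\mathcal N=N-{\rm Tr}(\Lambda\mathsf R\Lambda\mathsf R^\dag)$. Expand
$\Lambda=\sum_{\ell=0}^{L-1}\Lambda_\ell T_{\ell0}$ in spherical tensors,
orthonormal in the Hilbert-Schmidt norm $\|\cdot\|_2$. As $\mathsf R$ rotates by
the angle $\vartheta=2\theta$,
\begin{equation}
\mathcal N=\sum_\ell\Lambda_\ell^2\left[1-P_\ell(\cos\vartheta)\right],
\end{equation}
where $P_\ell$ is a Legendre polynomial.

We use two standard facts~\cite{Szego}. The first is Bernstein's inequality,
$|P_\ell(\cos\vartheta)|\le(2/\pi\ell\sin\vartheta)^{1/2}$. The second is that
$P_\ell(\cos\vartheta)$ is an average of $\cos k\vartheta$ over $|k|\le\ell$,
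with non-negative weights for which $\langle k^2\rangle=\ell(\ell+1)/2$. Apply
the first for $\ell\vartheta\ge\pi/2$ and the second otherwise. For
$0\le\vartheta\le\pi/2$ this gives
\begin{equation}
P_\ell(\cos\vartheta)\ge-\frac45,\qquad
1-P_\ell(\cos\vartheta)\ge\frac1{10}\,
\frac{\ell(\ell+1)\vartheta^2}{1+\ell(\ell+1)\vartheta^2}.\label{leg}
\end{equation}

For $\vartheta\ge\pi/2$, we keep only odd $\ell$ and use the first bound
together with $P_\ell(-z)=-P_\ell(z)$. Then
$\mathcal N\ge\frac15\sum_{\ell\,\rm odd}\Lambda_\ell^2
=\frac1{20}\|\Lambda-\bar\Lambda\|_2^2$, where $\bar\Lambda$ is the mirror image
of $\Lambda$. This is at least $L/C$, because one end domain of $S$ is full and
the other is empty.

For $\vartheta\le\pi/2$ we use the second bound, in the form
$z^2y/(1+y)=\min_{z'}[(z-z')^2+yz'^2]$ with $y=\ell(\ell+1)\vartheta^2$. For a
real diagonal matrix $B$ with tensor components $B_\ell$, the Casimir identity
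reads $\sum_\ell\ell(\ell+1)B_\ell^2=\sum_{\alpha=x,y,z}\|[J_\alpha,B]\|_2^2
=\sum_jw_j(B_{j+1,j+1}-B_{jj})^2$. Thus
\begin{equation}
10\,\mathcal N\ge\min_B\Big[\sum_j(\Lambda_{jj}-B_{jj})^2
+\vartheta^2\sum_jw_j(B_{j+1,j+1}-B_{jj})^2\Big].
\end{equation}
Consider the wall that separates two macroscopic domains. Fix $\epsilon>0$ so
that these domains extend at least $\epsilon L+1$ sites from it, and so that
$w_j\ge\epsilon L^2$ in that range. Put $\tau=\theta L\ge1$, and take the
$k=\lceil\epsilon\tau\rceil$ sites on each side of the wall. If $B$ differs from
$\Lambda$ by at least $\frac14$ on all $k$ sites of one side, the first sum is at
least $k/16$. Otherwise $B$ changes by at least $\frac12$ across fewer than $2k$
bonds, and the second term is at least $\epsilon\tau^2/2k$. Either way
$\mathcal N\ge\tau/C$, which proves Eq.~(\ref{decay}).

For $m=-1$ the weight is singular at $\theta=\pi/2$. There we also have
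$|\mathcal A|\le L^2(\pi/2-\theta)$, since $\mathcal A(\pi/2)=0$ and
$\|\hat J_+-\hat J_-\|\le L^2$. The geometric mean of this bound and
Eq.~(\ref{decay}) shows that the range $\theta\ge\pi/4$ contributes an
exponentially small amount. Dominated convergence on the remaining range gives
\begin{equation}
L^2\langle S|u\rangle\longrightarrow
\int_0^\infty2\tau e^{-\Omega\tau^2/2}d\tau=\frac2\Omega .
\end{equation}
Since $m<0$, we have $\psi\perp\ker\hat K$, and Eq.~(\ref{ratio}) yields
$s\le CL^3e^{\Phi(S)}$. Hence $s^2\le e^{-IL^2+O(L)}$.

\subsection{E. Lifetime of the four-domain state}

The conditions on $x$ imply $x<\min(\nu,1-\nu)$ and $x<\sin^2\frac\pi8<0.15$. We
choose $\sigma^2=\frac32pL$, and put $z=\tan\theta$ and $y=z^2L^2/\sigma^2$.

For any set of sites $A$, let $Z(A)=\|\hat U(\theta)|A\rangle\|^2$. This is the
principal minor on $A$ of the positive definite matrix
$\mathsf U^\dag\mathsf U$, where $\mathsf U$ is the single-particle form of
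$\hat U$ and $\det\mathsf U=1$. The Hadamard-Fischer-Koteljanskii
inequality~\cite{HJ} states that $Z(A\cup B)Z(A\cap B)\le Z(A)Z(B)$. We apply it
to $(p,N]$ and $(L-p,L]$, and then to $(0,N]$ and $(p,L]$, to obtain
\begin{equation}
Z(S_p)\le Z\big((p,L]\big)\,Z\big((0,N]\big)\,Z\big((L-p,L]\big).\label{kot}
\end{equation}

Each state on the right has a single wall, and is a lowest or highest weight
state. Therefore
\begin{equation}
\hat U|(0,N]\rangle=\cos^{w_N}\!\theta\;e^{z\sigma\hat K}|(0,N]\rangle,\qquad
\hat U|(p,L]\rangle=\cos^{w_p}\!\theta\;e^{-z\hat F/\sigma}|(p,L]\rangle .
\end{equation}
Let $f^\mu$ count the standard tableaux of shape $\mu$. In the first state, the
exponential gives the diagram $\mu$ the amplitude $(z\sigma)^{|\mu|}f^\mu/|\mu|!$.
Since $\sum_{|\mu|=n}(f^\mu)^2=n!$, we have
$Z((0,N])\le\cos^{2w_N}\!\theta\;e^{z^2\sigma^2}$.

In the second state, let row $i$ of $\mu$ record the displacement of the $i$th
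hole, counted from the wall. The cell $(i,k)$ then uses the bond $p+k-i$. Using
$w_j\le Lj$ and the hook content formula~\cite{EC2}, the modulus of the
amplitude is
\begin{equation}
\left(\frac z\sigma\right)^{|\mu|}\frac{f^\mu}{|\mu|!}
\prod_{(i,k)\in\mu}w_{p+k-i}\le y^{|\mu|/2}s_\mu(1^p),
\end{equation}
where $s_\mu$ is a Schur function. The Cauchy identity
$\sum_\mu y^{|\mu|}s_\mu(1^p)^2=(1-y)^{-p^2}$~\cite{EC2} gives
$Z((p,L])\le\cos^{2w_p}\!\theta\,(1-y)^{-p^2}$ for $y<1$. The same bound holds
for $(L-p,L]$, because $w_j=w_{L-j}$.

We insert these bounds and $2m=2w_p-w_N$ into Eq.~(\ref{kot}). For
$y\le\frac14$ and $p/L\le0.15$, the result is
\begin{equation}
\ln\left[\cos^{4m}\!\theta\,Z(S_p)\right]
\le-4w_p\ln(1+z^2)+z^2\sigma^2-2p^2\ln(1-y)
\le(-4.956+2.25+2.302)\,p^2y\le-\tfrac25p^2y .\label{gauss}
\end{equation}
Here we used $z^2=3py/2L$, $\ln(1+z^2)\ge z^2-z^4/2$, and
$-\ln(1-y)\le4y\ln\frac43$.

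Let $\Theta$ be the angle at which $y=\frac14$, and define
\begin{equation}
\psi=\int_0^\Theta2\sin\theta\cos^{2m+1}\!\theta\;
\hat P_m\hat U(\theta)|S_p\rangle\,d\theta .
\end{equation}
Equations~(\ref{sim}), (\ref{bdry}) and (\ref{gauss}) give
$\|\hat K\psi\|\le e^{-p^2/20}/\sigma$. Equation~(\ref{gauss}) also bounds the
integrand by a fixed Gaussian in $\tau=\theta L$, times $2\tau/L$. We may thus
use Eq.~(\ref{limit}) inside the integral. The projector $\hat P_m$ equates the
numbers of $\hat b_2$ and $\hat b_+$ quanta, so with $\omega=x(1-x)$,
\begin{equation}
L^2\psi\longrightarrow\int_0^\infty2\tau\,e^{-2\omega\tau^2}
\sum_n\frac{(-\sqrt2\,\omega\tau^2)^n}{n!}|n,n\rangle\,d\tau
=\frac1{2\omega}\sum_n\left(-\frac1{\sqrt2}\right)^n|n,n\rangle .
\end{equation}
This is proportional to the state (\ref{sq}). The unit vector $v=\psi/\|\psi\|$
therefore has $|\langle v|S_p\rangle|^2\to\frac12$ and
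$\|\hat Kv\|\le CLe^{-p^2/20}$. Equation~(\ref{surv}) with $v'=|S_p\rangle$ now
gives Eq.~(\ref{trap}).

\end{widetext}

\begin{thebibliography}{99}
\bibitem{Diehl} S. Diehl \textit{et al.}, Nat. Phys. \textbf{4}, 878 (2008).
\bibitem{Verstraete} F. Verstraete, M. M. Wolf, and J. I. Cirac, Nat. Phys. \textbf{5}, 633 (2009).
\bibitem{Znidaric} M. \v{Z}nidari\v{c}, arXiv:1507.07773.
\bibitem{Mori} T. Mori and T. Shirai, arXiv:2006.10953.
\bibitem{Haga} T. Haga, M. Nakagawa, R. Hamazaki, and M. Ueda, arXiv:2005.00824.
\bibitem{Mivehvar} F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. \textbf{70}, 1 (2021).
\bibitem{ZC} W. Zheng and N. R. Cooper, Phys. Rev. Lett. \textbf{117}, 175302 (2016); arXiv:1604.06630.
\bibitem{Li} H. Li, H. Wu, W. Zheng, and W. Yi, arXiv:2305.03891.
\bibitem{Proctor} R. A. Proctor, Amer. Math. Monthly \textbf{89}, 721 (1982).
\bibitem{Prosen} T. Prosen, arXiv:1005.0763.
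\bibitem{Kitahama} S. Kitahama, H. Yoshida, R. Toyota, and H. Katsura, J. Stat. Mech. (2024) 013101; arXiv:2308.01166.
\bibitem{HJM} C.-M. Halati, T. Jin, and R. Moessner, arXiv:2610.12348.
\bibitem{LM} L. Levine and R. Movassagh, arXiv:1611.03147.
\bibitem{PY} R. E. Peierls and J. Yoccoz, Proc. Phys. Soc. A \textbf{70}, 381 (1957).
\bibitem{POTR} A. Pi\~neiro Orioli, J. K. Thompson, and A. M. Rey, arXiv:2106.00019.
\bibitem{Torres} J. M. Torres, Phys. Rev. A \textbf{89}, 052133 (2014).
\bibitem{Wilde} M. M. Wilde, \textit{Quantum Information Theory} (Cambridge University Press, 2013), Sec.~9.4.
\bibitem{Stanley} R. P. Stanley, J. Amer. Math. Soc. \textbf{1}, 919 (1988).
\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Secs.~4.9 and 7.3.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \textit{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Sec.~7.8.
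\bibitem{EC2} R. P. Stanley, \textit{Enumerative Combinatorics}, Vol.~2 (Cambridge University Press, 1999), Chap.~7.
\end{thebibliography}

\end{document}
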